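\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Decay and Analyticity for General Backgrounds]{Jost Functions for Jacobi Matrices with a General Background: Decay and Analyticity}
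\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient spectral conditions for two Jacobi matrices to approach each other at a prescribed exponential rate, when one of them has a density of states and the rate exceeds its Lyapunov exponent on the essential spectrum. We also find all spectral measures whose Jacobi parameters approach the isospectral torus of a homogeneous set at a prescribed exponential rate. For finite gap sets, this answers a question of Kozhan.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A sequence decays at a given exponential rate exactly when its generating function is analytic in the corresponding disk. This fact has nonlinear versions, in which the sequence consists of recursion coefficients and the generating function is replaced by spectral data. The version for the unit circle is due to Nevai--Totik \cite{NT}, and the one for perturbations of the free Jacobi matrix to Damanik--Simon \cite{DS}. Here we replace the free matrix by a general background.

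Let $J$ be a Jacobi matrix with bounded parameters $a_n>0$, $b_n\in\R$, $n\ge1$. Its orthonormal polynomials obey
\[
xp_n=a_{n+1}p_{n+1}+b_{n+1}p_n+a_np_{n-1}.
\]
Let $d\mu=w(t)\,dt+d\mu_{\rm s}$ be its spectral measure, and put
\begin{equation}\label{M}
M(x)=\int\frac{d\mu(t)}{x-t},\qquad v(x)=\binom{M(x)}{1}.
\end{equation}
Tildes refer to a second Jacobi matrix $\ti J$, the background. With $d_n=|a_n-\ti a_n|+|b_n-\ti b_n|$ and $1<R\le\infty$, the condition to be characterized is
\begin{equation}\label{decay}
\limsup_{n\to\infty}d_n^{1/2n}\le R^{-1}.
\end{equation}
Our starting point is the following theorem.

\begin{theorem}[Damanik--Simon \cite{DS}]\label{TDS}
Let $\ti a_n\equiv1$, $\ti b_n\equiv0$, and view $M$ as a function of $z\in\D$ through $x=z+z^{-1}$. Then \eqref{decay} holds if and only if all of the following hold.
\begin{enumerate}
\item[(a)] $\mu$ is the sum of an absolutely continuous measure on $[-2,2]$ and finitely many point masses at points $z_j+z_j^{-1}$, $z_j\in(-1,1)$.
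\item[(b)] There is a function $u$ {\rm(}the Jost function{\rm)}, analytic for $|z|<R$ and real for real $z$, whose zeros in $\D$ are simple and are the $z_j$, with $|u(e^{i\theta})|^2\Ima M(e^{i\theta})=\sin\theta$.
\item[(c)] The weights with $|z_j|>R^{-1}$ are canonical, that is, the function $M(z)-(z-z^{-1})/(u(z)u(1/z))$ is regular at these $z_j$.
\end{enumerate}
\end{theorem}

Related results for the free background are in \cite{GC,Ge,GI,Si3}. Kozhan extended Theorem~\ref{TDS} to block matrices \cite{K1} and then, using the magic formula of \cite{DKS}, to periodic backgrounds with all gaps open \cite{K2,K3}. As far as we know, these are the most general characterizations of \eqref{decay} to date. In \cite{K2,K3} he leaves open the periodic case with closed gaps and the almost periodic finite gap case. He later settled both for perturbations of finite range \cite{K4}.

All these results are expressed by continuation to a second sheet, and a general background has no second sheet. The substitute comes from a simple observation. In the free case $\ti M=z$, and the functions analytic in $R^{-1}<|z|<R$ are exactly those of the form $f_1(x)\ti M(x)+f_2(x)$, with $f_1,f_2$ analytic inside the corresponding ellipse. This description makes sense for every $\ti J$.

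\smallskip
\noindent{\bf Definition.} $\ti J$ \emph{has a density of states} if $\inf\ti a_n>0$, the numbers $(\ti a_1\cdots\ti a_n)^{1/n}$ have a limit $a_*$, and the normalized zero counting measures of $\ti p_n$ have a weak limit $\nu$. We then set
\[
\gamma(x)=\int\log|x-t|\,d\nu(t)-\log a_*,\qquad \Omega_R=\{x\in\C\mid\gamma(x)<\log R\}.
\]

The Lyapunov exponent $\gamma$ is upper semicontinuous, so $\Omega_R$ is open. It is harmonic off $\sigma_\ess(\ti J)$, because $\nu$ is supported on that set \cite{Si}. We write $\Ch=\C\cup\{\infty\}$.

\begin{theorem}\label{T1}
Let $\ti J$ have a density of states, let $E=\sigma_\ess(\ti J)$, and suppose $E\subset\Omega_R$. For any Jacobi matrix $J$, the following are equivalent.
\begin{enumerate}
\item[(1)] \eqref{decay} holds.
\item[(2)] $\sigma_\ess(J)=E$, and there are a meromorphic function $u$ on $\Ch\setminus E$ and an analytic function $Y\colon\Omega_R\to\SL(2,\C)$ such that $u(\infty)\ne0,\infty$,
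\begin{equation}\label{div}
\ord_xu=\dim\ker(J-x)-\dim\ker(\ti J-x)\qquad(x\in\C\setminus E),
\end{equation}
and, on $\Omega_R\setminus\R$,
\begin{equation}\label{main}
uM=Y_{11}\ti M+Y_{12},\quad u=Y_{21}\ti M+Y_{22},\quad\text{that is,}\quad Y\ti v=uv.
\end{equation}
\end{enumerate}
The pair $(u,Y)$ is unique up to a common sign, and $\pm u$ is the Jost function
\begin{equation}\label{jost}
\Bigl(\,\prod_{n=1}^\infty\frac{\ti a_n}{a_n}\Bigr)\det\bigl(1-(J-\ti J)(x-\ti J)^{-1}\bigr).
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1. In the free case, \eqref{main} says that $u$ and $uM$ are analytic for $|z|<R$, and $\det Y=1$ is the identity in Theorem~\ref{TDS}(b). By \cite[Section~3]{DS}, analyticity of $uM$ amounts to the weights being canonical. So Theorem~\ref{TDS} is the case $\ti a_n\equiv1$, $\ti b_n\equiv0$.

2. Nothing is assumed about the spectral type of $\ti J$. The theorem covers every almost periodic background with $\inf\ti a_n>0$, and almost every member of a bounded ergodic family with $\inf\ti a_n>0$.

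3. If $\gamma=0$ on $E$, every $R>1$ is allowed. In general we need $\log R>\max_E\gamma$, and we make no claim for smaller $R$.

\smallskip
For faster decay, no density of states is needed.

\begin{theorem}\label{T2}
Let $J,\ti J$ be Jacobi matrices with $\inf\ti a_n>0$. Then $d_n^{1/n}\to0$ if and only if there is an entire $Y\colon\C\to\SL(2,\C)$ with $Y\ti v=uv$ near $\infty$ for some $u$ that is analytic and nonzero at $\infty$. In that case, $Y$ is unique up to sign, its order is
\[
\rho=\limsup_{n\to\infty}\frac{2n\log n}{\log(1/d_n)},
\]
and it is a polynomial if and only if $d_n=0$ for all large $n$.
\end{theorem}

Terms with $d_n=0$ count as $0$ in this formula. Formulae of this type were found by Geronimo \cite{Ge} for the free background and by Kozhan \cite{K3} for periodic ones with open gaps.

In these two theorems the background is given. Next we suppose that only its spectrum is given, so that the background has to be found. A compact set $E\subset\R$ of positive measure is \emph{homogeneous} if there is $c>0$ with $|E\cap(t-s,t+s)|\ge cs$ for all $t\in E$ and $0<s<1$. All finite gap sets and many Cantor sets are homogeneous. The isospectral torus $\cT_E$ consists of the two-sided Jacobi matrices with spectrum $E$ that are reflectionless on $E$. Let $g$ be the Green's function of $\Ch\setminus E$ with pole at $\infty$. It is the Lyapunov exponent of every element of $\cT_E$, so now $\Omega_R=\{g<\log R\}$.

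\begin{theorem}\label{T3}
Let $E$ be homogeneous, $\sigma_\ess(J)=E$, and $1<R\le\infty$. Then \eqref{decay} holds for some $\ti J\in\cT_E$ if and only if all of the following hold.
\begin{enumerate}
\item[(a)] $\mu_{\rm s}(E)=0$ and $\int_Ew(t)^{-1}dt<\infty$.
\item[(b)] There is a function $H$, analytic in $\Omega_R$, with
\[
H(t)=-\frac1{2\pi^2}\,{\rm p.v.}\!\int_E\frac{ds}{w(s)(t-s)}\qquad\text{for a.e. }t\in E.
\]
\item[(c)] Every eigenvalue $x_j\in\Omega_R\setminus E$ of $J$ is a simple zero of
\begin{equation}\label{h}
h(x)=H(x)+\frac1{2\pi^2}\int_E\frac{ds}{w(s)(x-s)}
\end{equation}
and has the canonical weight $\mu(\{x_j\})=-1/h'(x_j)$.
\end{enumerate}
\end{theorem}

So the rate is governed by the analytic continuation of the Hilbert transform of $1/w$. There may be infinitely many eigenvalues, and no summability condition is imposed on them. For $E=[-2,2]$, one has $h=u(z)u(1/z)/(z^{-1}-z)$, and (c) is Theorem~\ref{TDS}(c).

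The next result is the extension asked for in \cite{K2}. Let $E$ be a finite gap set, and let $\Delta$ be the monic polynomial with simple zeros at the band edges and no other zeros.

\begin{corollary}\label{C4}
Let $E$ be any finite gap set and $\sigma_\ess(J)=E$. Then \eqref{decay} holds for some $\ti J\in\cT_E$ if and only if all of the following hold.
\begin{enumerate}
\item[(K1)] $M$ continues meromorphically to the part of the Riemann surface of $\sqrt\Delta$ over $\Omega_R$. Write $M^\sharp$ for its values on the second sheet.
\item[(K2)] $M$ has no poles over $E$, except at most simple ones at branch points.
\item[(K3)] $M^\sharp-M$ has no zeros over $\Omega_R$, except at most simple ones at branch points.
\item[(K4)] $M$ and $M^\sharp$ have no common pole in $\Omega_R\setminus E$.
\end{enumerate}
\end{corollary}

These are Kozhan's conditions. Our $R$ is normalized per site: for period $p$, the set $\Omega_R$ is the preimage, under the discriminant, of the ellipse with parameter $R^p$.

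\smallskip
\noindent{\it Example.} Let $\mu$ be the equilibrium measure of a homogeneous set. Its Jacobi parameters approach an element of $\cT_E$ \cite{PY}. Here $\Real M(t+i0)=0$ a.e.\ on $E$, so if $h$ exists, it equals $-1/(2M)$ by the Luzin--Privalov uniqueness theorem. But $M$ vanishes at the critical points $c_j$ of $g$, one in each gap. Hence, if there are infinitely many gaps, the convergence is never exponential. If there are finitely many, Corollary~\ref{C4} shows that the optimal $R$ is $\min_je^{g(c_j)}$.

\smallskip
The inverse parts of the theorems are proved in Sections~\ref{s2} and~\ref{s3}. Appendix~\ref{App} contains the direct estimates and a standard factorization lemma. In place of the contraction argument of \cite{DS}, we compare the Fokas--Its--Kitaev matrices \cite{FIK} of $J$ and $\ti J$ through a Riemann--Hilbert problem. Its jump involves only $u$, $Y$ and the decaying solution for $\ti J$, so no a priori information on $a_n,b_n$ is needed. For Theorem~\ref{T3}, a second such problem constructs the background, without the Abel map or the magic formula.

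Several ingredients come from earlier work. Small-norm Riemann--Hilbert problems are a standard tool \cite{De}. They have been applied to analytic weights on the circle \cite{DO,MMS}, and they give exponentially small errors for classes of analytic weights on several intervals \cite{DT}. The construction in Section~\ref{s3} is a form of the dressing method of soliton theory. Entire $\SL(2)$-valued functions acting on $m$-functions are Remling's Toda maps \cite{R1}, and the polynomial case of Theorem~\ref{T2} is close to \cite{R2}. The role of the integral $\int_E|t-t_0|^{-1}dt$ in Lemma~\ref{Lloc} is suggested by Poltoratski--Remling \cite{PR}.

\section{The Case of a Fixed Background}\label{s2}

In this section we prove Theorems~\ref{T1} and~\ref{T2}. The transfer matrices are
\[
A_n(x)=\frac1{a_n}\begin{pmatrix}x-b_n&-1\\a_n^2&0\end{pmatrix},\qquad T_n=A_n\cdots A_1,\qquad T_0=1.
\]
They have determinant one. With $e_1=\binom10$ and $\psi_n=\langle\delta_n,(x-J)^{-1}\delta_1\rangle$, set
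\[
P_n=T_ne_1=\binom{p_n}{a_np_{n-1}},\qquad\Psi_n=T_nv=\binom{\psi_{n+1}}{a_n\psi_n}.
\]
The matrix $F_n$ with columns $P_n,\Psi_n$ has determinant one. Let $\kappa_n=(a_1\cdots a_n)^{-1}$. As $x\to\infty$, we have $p_n\sim\kappa_nx^n$ and $a_n\psi_n\sim\kappa_n^{-1}x^{-n}$, so
\begin{equation}\label{Finf}
F_n=\bigl[\diag(\kappa_n,\kappa_n^{-1})+O(x^{-1})\bigr]\diag(x^n,x^{-n}).
\end{equation}
For a column vector $\xi$, let $\xi^\perp$ be the row $(\xi_2,-\xi_1)$. Thus $\xi^\perp\zeta=\det(\zeta,\xi)$.

Call a bounded open set \emph{smooth} if its boundary consists of finitely many disjoint analytic Jordan curves and it lies on one side of each. The main estimate is the following.

\begin{proposition}\label{Pkey}
Let $\inf\ti a_n>0$, and let $U\supset\sigma(J)\cup\sigma(\ti J)$ be smooth, with boundary $\Gamma$. Let $Y$ be analytic near $\overline U$ with $\det Y=1$, let $u$ be analytic and zero-free near $\Ch\setminus U$, and suppose $Y\ti v=uv$ on $\Gamma$. Put
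\[
\eps_n=\sup_\Gamma|Y_{21}/u|\,\|\ti\Psi_n\|^2,\qquad\eta_n=\eps_{n-1}+\eps_n+\eps_{n+1}.
\]
Then
\begin{equation}\label{key}
d_n\le C\eta_n\qquad(n\ge2).
\end{equation}
The constant depends only on $J,\ti J,U$, and one constant serves for all disks $U$ centered at $0$. If $\eps_n\to0$, then, with a fixed sign, at each point of $U$,
\begin{equation}\label{Zlim}
T_nY\ti T_n^{-1}=\pm1+O(\eta_n).
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
Z_n=T_nY\ti T_n^{-1},\qquad W_n=F_n\diag(u^{-1},u)\ti F_n^{-1}.
\]
Then $Z_n$ is analytic near $\overline U$, and $W_n$ is analytic near $\C\setminus U$. By \eqref{Finf}, $W_n$ is also analytic at $\infty$, with
\[
W_n(\infty)=D_n=\diag(\lambda_n,\lambda_n^{-1}),\qquad\lambda_n=\frac{\kappa_n}{\ti\kappa_nu(\infty)}.
\]
Note that $\lambda_n/\lambda_{n-1}=\ti a_n/a_n$.

On $\Gamma$ we have $\det(Ye_1,uv)=\det(e_1,\ti v)=1$, and therefore $Ye_1=u^{-1}e_1+Y_{21}v$. Hence
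\[
Z_n\ti F_n=F_n\begin{pmatrix}u^{-1}&0\\Y_{21}&u\end{pmatrix}.
\]
Since the first row of $\ti F_n^{-1}$ is $\ti\Psi_n^\perp$, this can be written
\begin{equation}\label{jump}
Z_n=W_n(1+B_n),\qquad B_n=\frac{Y_{21}}u\,\ti\Psi_n\ti\Psi_n^\perp.
\end{equation}
The matrix $B_n$ is nilpotent, and $\sup_\Gamma\|B_n\|=\eps_n$.

Since $d_n$ is bounded, we may assume in proving \eqref{key} that $\eta_n$ is small. For $k=n-1,n,n+1$, the pair $X_k^+=D_k^{-1}Z_k$, $X_k^-=D_k^{-1}W_k$ is then the one in Lemma~\ref{LRH}. So $X_k^+(x_*)=1+O(\eps_k)$ at a fixed point $x_*\in U$. For disks centered at $0$, take $x_*=0$; the constants then do not depend on the radius.

The identity $Z_n\ti A_n=A_nZ_{n-1}$ gives
\[
X_n^+\ti A_n(X_{n-1}^+)^{-1}=D_n^{-1}A_nD_{n-1}
=\begin{pmatrix}(x-b_n)/\ti a_n&-1/(\ti a_n\lambda_{n-1}^2)\\ \ti a_n\lambda_{n-1}^2&0\end{pmatrix}.
\]
At $x_*$, the left side is $\ti A_n(x_*)+O(\eps_{n-1}+\eps_n)$. Comparing first columns,
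\begin{equation}\label{col}
|b_n-\ti b_n|+|\lambda_{n-1}^2-1|\le C(\eps_{n-1}+\eps_n).
\end{equation}
Use this for $n$ and $n+1$, together with $a_n^2/\ti a_n^2=\lambda_{n-1}^2/\lambda_n^2$, to get \eqref{key}.

If $\eps_n\to0$, then $\lambda_n^2=1+O(\eta_n)$. All $\lambda_n$ have the same argument, so $\lambda_n=\pm1+O(\eta_n)$ with a fixed sign. Now $Z_n=D_nX_n^+$ gives \eqref{Zlim}.
\end{proof}

We choose contours as follows. Let $K\subset\R$ be a compact set containing $E$ such that $K\setminus E$ accumulates only on $E$. Recall that $\gamma$ is harmonic off $E$ and tends to $\infty$ at $\infty$. For almost every finite $R'$ with $E\subset\Omega_{R'}$, the number $\log R'$ is neither a critical value of $\gamma$ on $\C\setminus E$ nor a value of $\gamma$ on $K$. For such $R'$, the set $\Omega_{R'}$ is smooth and $K\setminus\Omega_{R'}$ is finite. Let
\begin{equation}\label{U}
U=\Omega_{R'}\cup\{\text{small disks centered at the points of }K\setminus\Omega_{R'}\},
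\end{equation}
where the pieces have disjoint closures. Then $U\supset K$ is smooth and symmetric about $\R$, and $\gamma\ge\log R'$ on $\partial U$.

\begin{proof}[Proof of Theorem~\ref{T1}]
(1) $\Rightarrow$ (2). On a compact subset of $\Omega_R$, the maximum of $\gamma$ is less than $\log R$. So by Lemma~\ref{Lgrowth}(i), Theorem~\ref{Tdirect} applies with $\Omega=\Omega_R$.

\smallskip
(2) $\Rightarrow$ (1). Take $K=\sigma(J)\cup\sigma(\ti J)$, and form $U$ as in \eqref{U} with $R'<R$. On $\Omega_{R'}$ we use the given $Y$. On each disk we define a new $Y$.

Let $x_0$ be the center of the disk, and let $k=\dim\ker(\ti J-x_0)$, which is the order of the pole of $\ti M$ at $x_0$. By \eqref{div}, the vectors $(x-x_0)^k\ti v$ and $(x-x_0)^kuv$ are both analytic and nonzero at $x_0$. Near $x_0$, each is therefore the first column of an analytic matrix of determinant one. The quotient of these two matrices is an analytic $Y$ with $\det Y=1$ and $Y\ti v=uv$. We take the disk small enough that this $Y$ is analytic near its closure.

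By \eqref{div}, $u$ has no zeros or poles outside $U$, so Proposition~\ref{Pkey} applies. Lemma~\ref{Lgrowth}(ii) gives
\begin{equation}\label{epsrate}
\limsup\eps_n^{1/2n}\le1/R'.
\end{equation}
Use \eqref{key} and let $R'\uparrow R$ to obtain \eqref{decay}.

\smallskip
For uniqueness, let $Y_n=T_n^{-1}\ti T_n$. Since (1) holds, $Y_n$ converges on $\Omega_R$ by Theorem~\ref{Tdirect}. By \eqref{Zlim}, at each point of $\Omega_{R'}$,
\begin{equation}\label{uniq}
Y\mp Y_n=Y_n\ti T_n^{-1}(Z_n\mp1)\ti T_n=O\bigl(\eta_n\|\ti T_n\|^2\bigr).
\end{equation}
This tends to zero by \eqref{epsrate} and Lemma~\ref{Lgrowth}(i). Thus $Y=\pm\lim Y_n$, and then \eqref{main} identifies $\pm u$ with \eqref{jost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose $d_n^{1/n}\to0$. The norms of $T_n(x)$ and $\ti T_n(x)$ are at most $[C(1+|x|)]^n$. So Theorem~\ref{Tdirect} applies with $\Omega=\C$, and \eqref{step} gives
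\[
\|Y(x)\|\le1+\sum_{n\ge1}d_n[C(1+|x|)]^{2n}.
\]
By the formula for the order of a power series, this $Y$ has order at most $\rho$. If $d_n=0$ for large $n$, then $Y=Y_n$ for large $n$, which is a polynomial.

Conversely, let $Y,u$ be given, and put $m(r)=\max_{|x|=r}|Y_{21}|$. For large $r$, the Neumann series for the resolvent gives $\|\ti\Psi_n\|\le(C/r)^n$ on $|x|=r$. Proposition~\ref{Pkey} with $U=\{|x|<r\}$ yields
\begin{equation}\label{cauchy}
d_n\le C^nm(r)\,r^{2-2n}\qquad(n\ge2,\ r\ge r_0),
\end{equation}
with $C$ independent of $r$. Hence $d_n^{1/n}\to0$. Also, \eqref{uniq} with $r$ large shows that $Y=\pm\lim Y_n$.

If $Y$ has order less than $s$, put $r=n^{1/s}$ in \eqref{cauchy}. Then $\log(1/d_n)\ge s^{-1}(2n-2)\log n-O(n)$, so $\rho\le s$. If $Y$ is a polynomial, let $r\to\infty$ in \eqref{cauchy} to see that $d_n=0$ for large $n$.
\end{proof}

\section{The Case of an Isospectral Torus}\label{s3}

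We now prove Theorem~\ref{T3} and Corollary~\ref{C4}. Throughout, $E$ is homogeneous, and boundary values on $\R$ are taken from the upper half-plane $\C_+$. Thus $\Ima M=-\pi w$ a.e. We need three known results.
\begin{enumerate}
\item[(H1)] $g$ is continuous and vanishes on $E$, the equilibrium measure of $E$ is absolutely continuous, and every element of $\cT_E$ is almost periodic. See Sodin--Yuditskii \cite{SY}.
\item[(H2)] If $\sigma_\ess(J)=E$ and $w>0$ a.e.\ on $E$, then $J$ has a density of states, with $\gamma=g$. Indeed, $\inf a_n>0$ because there is absolutely continuous spectrum \cite{Do}. By (H1) and Widom's criterion, $\mu$ is regular, so $a_*$ is the capacity of $E$ and $\nu$ is its equilibrium measure \cite[Section~1]{Si}. By interlacing, the conclusion persists if finitely many rows and columns are stripped from $J$.
\item[(H3)] If the Hilbert transform of a finite positive measure $\sigma$ is integrable over $E$, then $\sigma_{\rm s}(E)=0$. This is a special case of Poltoratski--Simon--Zinchenko \cite[Theorem~1.1]{PSZ}.
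\end{enumerate}

Let $\cS$ be the class of functions, with values in $\C$ or in the symmetric $2\times2$ matrices, that have the form
\begin{equation}\label{class}
f(x)=f_0(x)+\int\frac{d\sigma(t)}{x-t}
\end{equation}
on $V\setminus\R$ for some complex neighborhood $V$ of $E$. Here $f_0$ is analytic in $V$ and real on $V\cap\R$, and $\sigma$ is a finite positive (semidefinite) measure of compact support. Near $E$, the function $f$ determines $\sigma$. The density of its absolutely continuous part is $-\pi^{-1}\Ima f$, and its mass at a pole of $f$ is the residue.

\begin{lemma}\label{Lloc}
{\rm(i)} If $f$ is analytic in $V\setminus\R$, $f(\bar x)=\overline{f(x)}$, and $\Ima f\le0$ in $V\cap\C_+$, then $f\in\cS$.

{\rm(ii)} Let $f\in\cS$ be scalar, and suppose the density $\varphi$ of the absolutely continuous part of $\sigma$ obeys $\int_E\varphi^{-1}dt<\infty$. Then $\Ima f<0$ at all points of $\C_+$ close enough to $E$.
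\end{lemma}

\begin{proof}
(i) This is the local form of the Herglotz representation. Since $-\Ima f$ is a nonnegative harmonic function, the measures $-\pi^{-1}\Ima f(t+i\eps)\,dt$ converge vaguely on $V\cap\R$. Subtract from $f$ the Stieltjes transform of the limit, restricted to a compact neighborhood of $E$, and use Schwarz reflection. For matrices, apply this to $\xi^Tf\xi$, $\xi\in\R^2$, and polarize.

(ii) For $t_0\in E$, homogeneity gives
\[
\int_E\frac{dt}{|t-t_0|}=\int_0^\infty|E\cap(t_0-s,t_0+s)|\,\frac{ds}{s^2}=\infty.
\]
By the Schwarz inequality, $\int_E\varphi(t)(t-t_0)^{-2}dt=\infty$. So, by Fatou's lemma,
\[
\frac{\Ima f(x)}{\Ima x}=O(1)-\int\frac{d\sigma(t)}{|x-t|^2}\to-\infty\qquad\text{as }x\to t_0.\qedhere
\]
\end{proof}

For column vectors, write $\xi\circ\zeta=\frac12(\xi\zeta^T+\zeta\xi^T)$. With $v=\binom M1$, define
\[
G[M,h]=v\circ(e_1+hv)=\begin{pmatrix}M+hM^2&\frac12+hM\\ \frac12+hM&h\end{pmatrix},
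\qquad\Lambda=\begin{pmatrix}0&\frac12\\ \frac12&0\end{pmatrix}.
\]
We record four elementary facts.
\begin{enumerate}
\item[(G1)] If $\det(\zeta,\xi)=1$ and $\xi$ is a multiple of $\binom M1$, then $\xi\circ\zeta=G[M,\xi_2\zeta_2]$. Indeed, $\xi_2\zeta-e_1$ is a multiple of $\binom M1$.
\item[(G2)] For numbers $M,h$, one has $\Real G[M,h]=0$ if and only if $h(\overline M-M)=1$. In that case
\[
G[M,h]=h\begin{pmatrix}|M|^2&\Real M\\ \Real M&1\end{pmatrix}.
\]
\item[(G3)] Suppose $M$ has a simple pole at $x_0$ with residue $\mu_0$, and $h$ is analytic at $x_0$. Then $G[M,h]$ is analytic at $x_0$ if and only if $h(x_0)=0$ and $h'(x_0)=-1/\mu_0$. Both statements say that $1+hM$ vanishes at $x_0$.
\item[(G4)] Suppose a matrix function $G$ has the form \eqref{class} in $V$, with a measure $\Sigma$ on $E$. If $S$ is analytic in $V$ and real on $V\cap\R$, then $SGS^T$ has that form in $V$, with measure $S\,d\Sigma\,S^T$. Indeed, difference quotients of $S$ are analytic.
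\end{enumerate}

A two-sided Jacobi matrix is determined by $a_0$ and the $M$-functions $M_+,M_-$ of its restrictions to $n\ge1$ and $n\le0$. Put $M^\sharp=1/(a_0^2M_-)$. By the Schur complement formula, its \emph{Green's matrix}
\begin{equation}\label{green}
G\bigl[M_+,(M^\sharp-M_+)^{-1}\bigr]\quad\text{equals}\quad\Lambda+\int\frac{d\Sigma(t)}{x-t},
\end{equation}
where $\Sigma$ is the matrix spectral measure of the cyclic pair $\delta_1,a_0\delta_0$. The support of $\Sigma$ is the spectrum. The Jacobi matrix is \emph{reflectionless} on $E$ if $M^\sharp=\overline{M_+}$ a.e.\ on $E$. By (G2), this says that \eqref{green} has purely imaginary boundary values a.e.\ on $E$. The half-line restriction of an element of $\cT_E$ therefore has positive density a.e.\ on $E$, and its essential spectrum is $E$. So (H2) applies to it. The set $\cT_E$ is invariant under shifts \cite{SY,Te}.

\begin{proof}[Proof of Theorem~\ref{T3}, necessity]
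Let \eqref{decay} hold with $\ti J\in\cT_E$, and let $\ti G$ be the Green's matrix of $\ti J$. Take $Y=\lim Y_n$ from Theorem~\ref{T1}. It is real on $\Omega_R\cap\R$. Set
\begin{equation}\label{GY}
G=Y\ti GY^T,\qquad h=G_{22}.
\end{equation}
Then $G$ is analytic in $\Omega_R\setminus E$, and $G=G[M,h]$ by \eqref{main} and (G1). By (G4), $G$ has the form \eqref{class} in all of $\Omega_R$, with a measure $\Sigma$ on $E$.

Almost everywhere on $E$ we have $\Real G=0$, so by (G2),
\[
h=\frac1{2\pi iw},\qquad G_{11}=\frac{|M|^2}{2\pi iw}.
\]
Since $\Real h=0$ on $E$, (H3) shows that $\Sigma_{22}$ is absolutely continuous. Its density is $1/(2\pi^2w)$. This proves $\int_Ew^{-1}dt<\infty$, the representation \eqref{h}, and (b). Then (c) follows from (G3).

Finally, $\Sigma_{11}$ is finite, so $\int_E|M|^2w^{-1}dt<\infty$. As $w\in L^1$, the Schwarz inequality gives $M\in L^1(E)$. By (H3), $\mu_{\rm s}(E)=0$.
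\end{proof}

For the converse, we first show that the scalar conditions (a)--(c) force a matrix positivity.

\begin{proposition}\label{Ppos}
Suppose $\sigma_\ess(J)=E$ and {\rm(a)--(c)} of Theorem~\ref{T3} hold. Then $G=G[M,h]$ is analytic in $\Omega_R\setminus E$, $\Real G=0$ a.e.\ on $E$, and $G\in\cS$ with a measure $\Sigma$ on $E$. The density of the absolutely continuous part of $\Sigma$ is positive definite a.e.\ on $E$.
\end{proposition}

\begin{proof}
Every component of $\Omega_R$ meets $E$ by the minimum principle, and does so in a set of positive measure. Since $H$ is real a.e.\ on $E$, we get $H(\bar x)=\overline{H(x)}$. Thus $h\in\cS$. By (b), a.e.\ on $E$,
\[
h=\frac1{2\pi iw}=\frac1{\overline M-M}.
\]
So (G2) and (G3) give the first two assertions. By (G2), $-\Ima G$ is positive definite a.e.\ on $E$.

The density associated with $h$ is $1/(2\pi^2w)$, and its reciprocal is integrable. By Lemma~\ref{Lloc}(ii), $\Ima h<0$ in $\C_+$ near $E$. By Lemma~\ref{Lloc}(i), $-1/h\in\cS$, with a measure $\tau$. The density of $\tau$ on $E$ is $2w$. By (c), $\tau$ and $\mu$ have the same mass at each eigenvalue of $J$ in a neighborhood of $E$. Since $\mu_{\rm s}(E)=0$, we have $\tau-\mu\ge w\chi_E\,dt$ near $E$.

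Define $M^\sharp=M+1/h$. We have just shown that $-M^\sharp\in\cS$, with density $w$ on $E$. By (a) and Lemma~\ref{Lloc}(ii), $\Ima M^\sharp>0$ in $\C_+$ near $E$. For $s\in\R$ and $\xi=(1,-s)^T$,
\[
\xi^TG\xi=h(M-s)(M^\sharp-s)=\Bigl[\frac1{M-s}-\frac1{M^\sharp-s}\Bigr]^{-1}.
\]
In $\C_+$ near $E$, the bracket has positive imaginary part. Hence $\Ima G\le0$ there, and $G\in\cS$ by Lemma~\ref{Lloc}(i). Its measure can be taken on $E$ because $G$ is analytic in $\Omega_R\setminus E$.
\end{proof}

The matrix $G$ looks like the Green's matrix of an element of $\cT_E$, but it exists only in $\Omega_R$. We will transport it to a distant site, where a small correction extends it to the whole sphere.

\begin{proof}[Proof of Theorem~\ref{T3}, sufficiency]
By (a) and (H2), $J$ has a density of states with $\gamma=g$. Form $U$ as in \eqref{U}, with $K=\sigma(J)$ and $1<R'<R$, and let $\Gamma=\partial U$. On the disk centered at an eigenvalue $x_j$, (re)define $h(x)=-(x-x_j)/\mu(\{x_j\})$. By (G3), $G=G[M,h]$ is then analytic near $\overline U\setminus E$.

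\smallskip
\noindent\emph{Step 1. Extending $G$.} By Lemma~\ref{Lgrowth}(ii) applied to $J$, we have $\Psi_n\to0$ uniformly on $\Gamma$. Fix $n$ so large that Lemma~\ref{LRH} applies to
\[
B=-h\Psi_n\Psi_n^\perp,
\]
and let $X^\pm$ be the resulting matrices. By uniqueness, $X^\pm(\bar x)=\overline{X^\pm(x)}$. Since $\Psi_n^\perp\Psi_n=0$ and $\Psi_n^\perp P_n=1$,
\[
(1+B)\Psi_n=\Psi_n,\qquad(1+B)(P_n+h\Psi_n)=P_n.
\]
So the formulae
\[
\xi=\begin{cases}X^+\Psi_n&\text{in }U,\\X^-\Psi_n&\text{outside }U,\end{cases}\qquad
\zeta=\begin{cases}X^+(P_n+h\Psi_n)&\text{in }U,\\X^-P_n&\text{outside }U\end{cases}
\]
define meromorphic vector functions on $\C\setminus E$. Their poles are real, and $\det(\zeta,\xi)=1$.

Put $\hat G=\xi\circ\zeta$. In $U$ we have $\hat G=SGS^T$ with $S=X^+T_n$. Outside $U$ we have $\hat G=X^-(\Psi_n\circ P_n)(X^-)^T$, which is analytic there and tends to $\Lambda$ at $\infty$ by \eqref{Finf}. By Proposition~\ref{Ppos}, (G4), and Liouville's theorem,
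\begin{equation}\label{Ghat}
\hat G(x)=\Lambda+\int_E\frac{d\hat\Sigma(t)}{x-t},\qquad d\hat\Sigma=S\,d\Sigma\,S^T.
\end{equation}
Moreover, a.e.\ on $E$, $\Real\hat G=0$ and the density of $\hat\Sigma$ is positive definite.

\smallskip
\noindent\emph{Step 2. Constructing an element of $\cT_E$.} For real $\omega\neq0$ in $\R^2$, \eqref{Ghat} shows that $\omega^T\hat G\omega=(\omega^T\xi)(\omega^T\zeta)$ has no zeros in $\C_+$. So the functions
\[
\frac{\xi_1}{\xi_2}=\frac{\hat G_{11}}{\hat G_{12}+\frac12},\qquad
\frac{\zeta_2}{\zeta_1}=\frac{\hat G_{22}}{\hat G_{12}+\frac12}
\]
are analytic in $\C_+$ and take no real value there. They are analytic at $\infty$, where they behave like $\alpha/x$ and $\beta/x$, with $\alpha=\hat\Sigma_{11}(E)>0$ and $\beta=\hat\Sigma_{22}(E)>0$. Hence their imaginary parts are negative in $\C_+$, and
\[
M_+=\frac{\xi_1}{\alpha\xi_2},\qquad M_-=\frac{\zeta_2}{\beta\zeta_1}
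\]
are the $M$-functions of compactly supported probability measures. By (G1) and (G2), the boundary values of $\xi_1/\xi_2$ and $\zeta_1/\zeta_2$ are nonreal and conjugate a.e.\ on $E$. In particular, both measures have infinite support.

Let $\hat J$ be the two-sided Jacobi matrix with data $M_\pm$ and $\hat a_0=\sqrt{\alpha\beta}$. By (G1), its Green's matrix is $D\hat GD$, where $D=\diag(\alpha^{-1/2},\alpha^{1/2})$. So $\hat J$ has spectrum $E$ and is reflectionless, that is, $\hat J\in\cT_E$.

\smallskip
\noindent\emph{Step 3. Comparing $\hat J$ with $J$.} Let $J^{(n)}$ be the matrix with parameters $\{a_{n+k},b_{n+k}\}_{k\ge1}$, and let $v^{(n)}$ be its vector \eqref{M}. Then $\Psi_n=a_n\psi_nv^{(n)}$. Since $D\xi$ is a multiple of $\binom{M_+}1$, the equation
\[
DX^\pm v^{(n)}=u\binom{M_+}1
\]
(with $X^+$ in $U$ and $X^-$ outside) defines a single meromorphic function $u$ on $\Ch\setminus E$, and $u(\infty)=\alpha^{1/2}$. The matrices $DX^\pm$ are analytic with determinant one, so they preserve the order of a vector function at every point. Thus $\ord_xu$ is the order of the pole of $M_+$ at $x$ minus that of $v^{(n)}$. This is \eqref{div} for the half-line restriction of $\hat J$, with background $J^{(n)}$.

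By (H2), Theorem~\ref{T1} applies to this pair, with $Y=DX^+$ and $R'$ in place of $R$. It gives
\[
\limsup_{k\to\infty}\bigl(|\hat a_k-a_{n+k}|+|\hat b_k-b_{n+k}|\bigr)^{1/2k}\le1/R'.
\]
Shifting $\hat J$ by $n$, we obtain $\ti J\in\cT_E$ that obeys \eqref{decay} with $R'$. Two almost periodic sequences whose difference tends to zero at $+\infty$ are equal. So $\ti J$ does not depend on $R'$, and we may let $R'\uparrow R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
Assume (K1)--(K4), and set $h=1/(M^\sharp-M)$. By (K3), $h$ is analytic in $\Omega_R\setminus E$ and is $O(|x-e|^{-1/2})$ at each band edge $e$. Inside the bands, $h(t\pm i0)=\pm1/(2\pi iw(t))$. So $1/w\in L^1(E)$, and Cauchy's formula gives \eqref{h} with $H$ analytic in $\Omega_R$. Taking real parts on $E$ gives (b). By (K1) and (K2), $\mu_{\rm s}(E)=0$. By (K4), $M+1/h$ is regular at each eigenvalue in $\Omega_R\setminus E$, which is (c). Now apply Theorem~\ref{T3}.

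Conversely, assume \eqref{decay} with $\ti J\in\cT_E$. For a finite gap set, $\sqrt\Delta\,\ti G$ is a polynomial matrix \cite[Chapter~8]{Te}. By \eqref{GY}, $Q=\sqrt\Delta\,G$ is analytic in $\Omega_R$. Since $G=G[M,h]$,
\[
M=\frac{Q_{12}-\frac12\sqrt\Delta}{Q_{22}},\qquad M^\sharp-M=\frac{\sqrt\Delta}{Q_{22}}=\frac1h.
\]
This gives (K1) and (K3), and (K4) follows from (c). The density $w=\sqrt{|\Delta|}/(2\pi|Q_{22}|)$ is integrable, so $Q_{22}$ has no zeros inside the bands and at most simple zeros at the edges. Thus the only possible poles of $M$ over $E$ are at branch points, and they have order at most two. A double pole would be a point mass, which (a) excludes. This proves (K2).
\end{proof}

\appendix
\section{Transfer Matrices and Small Jumps}\label{App}

This appendix supplies the direct estimates and the factorization lemma used above. The arguments are of a standard kind. The polynomial matrices $Y_n=T_n^{-1}\ti T_n$ play the part that the Geronimo--Case functions \cite{GC} play in \cite{DS}.

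\begin{lemma}\label{Lgrowth}
Let $\ti J$ have a density of states, and let $K\subset\C$ be compact.
\begin{enumerate}
\item[(i)] $\limsup n^{-1}\log\sup_K\|\ti T_n\|\le\max_K\gamma$.
\item[(ii)] If $K\cap\sigma(\ti J)=\emptyset$, then $\limsup n^{-1}\log\sup_K\|\ti\Psi_n\|\le-\min_K\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Up to bounded factors, the entries of $\ti T_n$ are $\ti p_n$, $\ti p_{n-1}$ and the corresponding polynomials of the second kind. By interlacing, the normalized zero counting measures of all four converge to $\nu$, and the zeros stay in a fixed interval. The $n$th roots of the absolute values of the leading coefficients tend to $1/a_*$. Since $\log|x-t|$ is upper semicontinuous, $x_n\to x$ implies $\limsup n^{-1}\log\|\ti T_n(x_n)\|\le\gamma(x)$ (the principle of descent). The same holds along subsequences, and (i) follows by compactness.

(ii) For nonreal $x$, we have $n^{-1}\log|\ti p_{n-1}(x)|\to\gamma(x)$, while $\ti p_{n-1}\ti\psi_n=\langle\delta_n,(x-\ti J)^{-1}\delta_n\rangle$ is bounded in $n$. So the functions
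\[
f_n=n^{-1}\log|\ti\psi_n|+\gamma
\]
obey $\limsup f_n\le0$ off $\R$. On $\C\setminus\sigma(\ti J)$ they are subharmonic, and they are locally uniformly bounded above because $|\ti\psi_n(x)|\le1/\dist(x,\sigma(\ti J))$. By dominated convergence, $\max(f_n,0)\to0$ in $L^1_{\rm loc}$ there. The submean value inequality gives $\limsup\sup_Kf_n\le0$.
\end{proof}

\begin{theorem}\label{Tdirect}
Let $\inf\ti a_n>0$ and $E=\sigma_\ess(\ti J)$. Let $\Omega$ be a nonempty open set such that $\sum_nd_n\sup_K\|\ti T_{n-1}\|^2<\infty$ for all compact $K\subset\Omega$. Then $\sigma_\ess(J)=E$, and $Y_n$ converges locally uniformly on $\Omega$ to a matrix $Y$ with $\det Y=1$. The function $u$ given by \eqref{jost} is meromorphic on $\Ch\setminus E$, obeys $0<u(\infty)<\infty$ and \eqref{div}, and $Y\ti v=uv$ on $\Omega\setminus\R$.
\end{theorem}

\begin{proof}
Since $\|\ti T_n\|\ge1$, we have $\sum d_n<\infty$. So $J-\ti J$ is trace class, $\sigma_\ess(J)=E$, and $\inf a_n>0$. The meromorphy of \eqref{jost} and the formula \eqref{div} are standard properties of perturbation determinants \cite[Section~IV.3]{GK}. Next,
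\begin{equation}\label{step}
Y_n-Y_{n-1}=T_n^{-1}(\ti A_n-A_n)\ti T_{n-1}=Y_{n-1}\ti T_{n-1}^{-1}A_n^{-1}(\ti A_n-A_n)\ti T_{n-1}.
\end{equation}
Here $\|\ti A_n-A_n\|\le C(1+|x|)d_n$ and $\|\ti T_{n-1}^{-1}\|=\|\ti T_{n-1}\|$. So $Y_n$ is the partial product of an absolutely and locally uniformly convergent product on $\Omega$.

Let $J_N$ have the parameters of $J$ for $n\le N$ and those of $\ti J$ for $n>N$. Let $v_N$ be its vector \eqref{M} and $p_k^N$ its orthonormal polynomials. For $k\ge N$, its $k$th transfer matrix is $\ti T_kY_N^{-1}$. This maps $Y_N\ti v$ to the square summable sequence $\ti\Psi_k$. By uniqueness of the Weyl solution, for nonreal $x$,
\begin{equation}\label{YN}
Y_N\ti v=u_Nv_N,\qquad u_N=(Y_N)_{21}\ti M+(Y_N)_{22}.
\end{equation}
Also $Y_N^{-1}e_1=u_Ne_1-(Y_N)_{21}\ti v$, so
\[
p_k^N=u_N\ti p_k-(Y_N)_{21}\ti\psi_{k+1}.
\]
For large $|x|$, it follows that $p_k^N/\ti p_k\to u_N$ as $k\to\infty$. On the other hand, $p_k^N/\ti p_k$ is $\prod_{n\le N}(\ti a_n/a_n)$ times the ratio of the characteristic polynomials of the $k\times k$ truncations of $J_N$ and $\ti J$. Since $J_N-\ti J$ has finitely many nonzero entries, this ratio tends to $\det(1-(J_N-\ti J)(x-\ti J)^{-1})$. Hence $u_N$ is \eqref{jost} with $J_N$ in place of $J$, for large $|x|$ and so for all nonreal $x$.

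As $N\to\infty$, $J_N-J\to0$ in trace norm. Thus $u_N\to u$ and $v_N\to v$ off $\R$, and we can pass to the limit in \eqref{YN}.
\end{proof}

The last lemma is the usual small-norm theorem for Riemann--Hilbert problems; see \cite{De}.

\begin{lemma}\label{LRH}
Let $U$ be smooth, with boundary $\Gamma$ of length $|\Gamma|$. There are $\eps_0,C>0$, unchanged under dilations of $U$, with the following property. Let $B$ be a $2\times2$ matrix function, analytic near $\Gamma$, with $\det(1+B)=1$ and $\eps=\sup_\Gamma\|B\|\le\eps_0$. Then there is exactly one pair $X^+$, $X^-$, analytic near $\overline U$ and near $\Ch\setminus U$ respectively, with
\[
X^+=X^-(1+B)\ \text{ on }\Gamma,\qquad X^-(\infty)=1.
\]
Moreover, $\det X^\pm=1$, and $\|X^+(x)-1\|\le C\eps|\Gamma|/\dist(x,\Gamma)$ for $x\in U$.
\end{lemma}

\begin{proof}
Let $\mathcal Kf(x)=(2\pi i)^{-1}\int_\Gamma f(t)(t-x)^{-1}dt$, with $U$ to the left of $\Gamma$. Its boundary values $\mathcal K_+$ from inside and $\mathcal K_-$ from outside are bounded operators on $L^2(\Gamma)$, with dilation invariant norms, and $\mathcal K_+-\mathcal K_-=1$. For small $\eps$, the Neumann series gives a solution of $f=1+\mathcal K_-(fB)$ with $\|f\|_2\le C|\Gamma|^{1/2}$.

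Let $X^+$ and $X^-$ be the restrictions of $1+\mathcal K(fB)$ to the inside and the outside. Their boundary values are $f(1+B)$ and $f$, and the estimate follows from the Schwarz inequality. Since $B$ is analytic near $\Gamma$, the jump relation and Morera's theorem continue each of $X^\pm$ across $\Gamma$. The two determinants join to an entire function equal to $1$ at $\infty$, so they equal $1$. If $\check X^\pm$ is another solution, the matrices $\check X^\pm(X^\pm)^{-1}$ join in the same way and so equal $1$.
\end{proof}

\end{document}
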